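\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thrm}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cur}[1]{\mathcal{#1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lser}[1]{(\!(#1)\!)}
\newcommand{\pow}[1]{[\![#1]\!]}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

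\title{Finite flat models of $p$-power torsion in equal characteristic: Raynaud's criterion and a question of Katz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper we determine which $p$-divisible groups over a discretely valued field of characteristic $p$ have finite flat models at every finite level. In mixed characteristic a theorem of Raynaud says that these are the groups with good reduction. We show that in equal characteristic they are the groups obtained from one with good reduction by adding a unipotent subgroup and a connected quotient. We deduce exactly what finite flat models of $p$-power torsion say about the reduction of an abelian variety over a global function field; in particular they detect good reduction for all ordinary abelian varieties without isotrivial factors. We also characterise the groups for which the boundedness theorem of Bondarko, Liu and Vasiu--Zink holds over $k\pow{t}$, and prove a criterion for good reduction at a single explicit level, in which the Kodaira--Spencer map and the Hasse invariant replace the absolute ramification index. Finally, we show that there is no such criterion at a level depending only on the field and the dimension.
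\end{abstract}

\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

Let $R$ be a discrete valuation ring of residue characteristic $p>0$, with fraction field $K$, and let $A$ be an abelian variety over $K$. Then $A$ has good reduction if and only if its $p$-divisible group does. This is due to Grothendieck \cite{sga7} when $K$ has characteristic $0$, and to de Jong \cite[2.5]{dj98} when $K$ has characteristic $p$.

In mixed characteristic one can say considerably more. Raynaud proved in \cite[Proposition 2.3.1]{ray} that a $p$-divisible group $G$ over $K$ has good reduction as soon as each $G[p^n]$ extends to a finite flat group scheme over $R$, with no compatibility required between these extensions. A question of Katz, studied by Conrad in \cite{conrad}, asks whether a single explicit $n$ is enough for an abelian variety known to have potentially good reduction. Bondarko \cite{bon} showed that it is, by proving that generic homomorphisms between finite flat group schemes extend after multiplication by a bounded power of $p$. Further boundedness theorems of this kind are due to Liu \cite{liu} and Vasiu--Zink \cite{vz}.

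All of these results depend on the fact that a finite group scheme in characteristic $0$ is \'etale, so that its models lie between a largest and a smallest one, at a distance controlled by the absolute ramification index. In equal characteristic there is no such index, and already the models of $\alpha_p$ are unbounded in both directions. The purpose of this paper is to find the correct statements in this case, which to our knowledge have not previously been determined.

Suppose then that $R$ has characteristic $p$ and is Japanese, for example complete or excellent. Call a $p$-divisible group \emph{unipotent} if its dual is connected. In the first section we prove the following.

\begin{thrm}[\ref{main}] Let $G$ be a $p$-divisible group over $K$. The following are equivalent.
\begin{enumerate}
\item For every $n$, the group $G[p^n]$ extends to a finite flat group scheme over $R$.
\item There are $p$-divisible subgroups $G_1\subset G_2\subset G$ such that $G_1$ is unipotent, $G_2/G_1$ has good reduction, and $G/G_2$ is connected.
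\end{enumerate}
\end{thrm}

Thus Raynaud's theorem holds verbatim for groups with no unipotent subgroup and no connected quotient, which we will call \emph{tight}. The main observation is that to bound the models of a finite group scheme from above one does not need it to be reduced, but only to be \emph{generated} by its reduced subscheme. Over an imperfect field this is a much weaker condition. The truncations of a tight group need not satisfy it, but they come close enough that the limit argument of Tate \cite{tate} and Raynaud can be applied to subquotients taken from the middle of a long truncation.

In the second section we turn to abelian varieties. We will call an abelian variety \emph{degenerate} if its $p$-divisible group is isogenous to the product of a unipotent group and a connected one. Over a global function field, the minimal slope theorem of Tsuzuki \cite{tsu} and D'Addezio \cite{dad} allows us to identify the tight part of $A[p^\infty]$. Combining this with a description of the fixed part of the Dieudonn\'e module over the Robba ring, due to Lazda and P\'al \cite{lp}, we get the following.

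\begin{thrm}[\ref{global}, \ref{globalcor}] Let $A$ be an abelian variety over a global function field $F$ of characteristic $p$, and $v$ a place of $F$.
\begin{enumerate}
\item All the $A[p^n]$ have finite flat models at $v$ if and only if every non-degenerate simple isogeny factor of $A$ has good reduction at $v$.
\item Suppose that $A$ is ordinary with no isotrivial isogeny factor, or that $\End(A)=\Z$ and $A$ has positive $p$-rank. Then all the $A[p^n]$ have finite flat models at $v$ if and only if $A$ has good reduction at $v$.
\end{enumerate}
\end{thrm}

The third section concerns a single level. Here we take $R=k\pow{t}$ with $k$ perfect, and work with Dieudonn\'e modules over $W(k)\pow{t}$. For an abelian scheme over such a ring, let $h$ denote the valuation of its Hasse invariant, and $\kappa$ that of the determinant of its Kodaira--Spencer map relative to $k$. It is the quantity $\kappa+2h/(p-1)$ which takes over the role of the ramification index.

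\begin{thrm}[\ref{bounded}, \ref{katz}, \ref{counter}] Let $K=k\lser{t}$, with $k$ perfect.
\begin{enumerate}
\item Let $\cur{G}$ be a $p$-divisible group over $k\pow{t}$. Then $\cur{G}_K$ is tight if and only if there is an $s$ such that, for every $n$ and every model $\cur{H}$ of $\cur{G}_K[p^n]$, multiplication by $p^s$ extends to homomorphisms $\cur{H}\to\cur{G}[p^n]$ and $\cur{G}[p^n]\to\cur{H}$.
\item Let $A/K$ be an abelian variety which acquires good reduction over a finite Galois extension, and suppose that the invariants $h,\kappa$ of the resulting abelian scheme are finite. Let $s\geq1$ satisfy
$$ p^{s-1}(p-1)>\kappa+\frac{2h}{p-1}, $$
and put $n=2s+1$ if $p$ is odd, $n=2s+2$ if $p=2$. Then $A$ has good reduction if and only if $A[p^n]$ has a finite flat model.
\item If $p$ is odd and $k$ is algebraically closed, there is an elliptic curve $A/K$ with additive reduction such that every $A[p^n]$ extends to a truncated Barsotti--Tate group of level $n$.
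\end{enumerate}
\end{thrm}

The last part shows that, without some hypothesis such as that in the second, Katz's question has a negative answer in equal characteristic. We do not claim that the level in the second part is optimal, and we do not treat criteria for semistable reduction.

\section{Models of truncations of $p$-divisible groups}\label{sec1}

Throughout this section $R$ will be a discrete valuation ring of characteristic $p$, with uniformiser $\pi$ and fraction field $K$, whose integral closure in any finite extension of $K$ is finite over $R$. We make no assumption on the residue field. By a \emph{finite group} over $K$ we will mean a finite commutative group scheme of $p$-power order. Cartier duals of finite or $p$-divisible groups are denoted $G^\vee$, and $G$ is called unipotent if $G^\vee$ is connected. Both connected and unipotent groups are stable under subgroups, quotients and extensions.

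\subsection{Models of finite groups}

A \emph{model} of a finite group $G$ is a finite flat group scheme $\cur{G}$ over $R$ together with an identification $\cur{G}_K=G$. It is determined by the lattice $\cO(\cur{G})\subset\cO(G)$. We write $\cur{G}\geq\cur{G}'$ if $\cO(\cur{G})\supset\cO(\cur{G}')$, that is if the identity of $G$ extends to a homomorphism $\cur{G}\to\cur{G}'$.

We will use the following constructions from \cite[\S\S2.1--2.2]{ray}, which do not depend on the characteristic. A model of $G$ induces a model of any subgroup, by schematic closure, and hence of any subquotient. This operation is transitive, preserves the order, and commutes with Cartier duality. Two models have a least upper bound, namely the closure of the diagonal in their product. Since duality reverses the order, they also have a greatest lower bound. Note that any monotone sequence of models lying between two given ones is eventually constant.

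Our first lemma gives a supply of models which has no counterpart in mixed characteristic. Its proof is the familiar device of rescaling coordinates on a unipotent group.

\begin{lem}\label{absorb} Let $0\to U\to G\to Q\to0$ be an exact sequence of finite groups.
\begin{enumerate}
\item If $U$ is unipotent and $Q$ has a model, then $G$ has a model. Moreover, given any non-constant $f\in\cO(U)$, this model can be chosen so that $f$ is not a function on the induced model of $U$.
\item If $Q$ is connected and $U$ has a model, then $G$ has a model.
\end{enumerate}
\end{lem}

\begin{proof} The second claim follows from the first by duality. For the first, let $\cur{Q}$ be a model of $Q$, and suppose to begin with that $U$ is a subgroup of $\Ga$. The $\Ga$-torsor over $Q$ obtained by pushing out $G$ is trivial, since $Q$ is affine. Hence there is a function $x\in\cO(G)$ with $x(g+u)=x(g)+u$ for all points $g$ of $G$ and $u$ of $U$, and $x$ generates $\cO(G)$ as an $\cO(Q)$-algebra. The function
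$$ c(g,g')=x(g+g')-x(g)-x(g') $$
is invariant under $U\times U$, and so lies in $\cO(Q)\otimes_K\cO(Q)$. For all large $N$, the element $\pi^Nx$ is integral over $R$ and $\pi^Nc$ lies in $\cO(\cur{Q})\otimes_R\cO(\cur{Q})$. Then
$$ B=\cO(\cur{Q})[\pi^Nx] $$
is a finite $R$-algebra which spans $\cO(G)$ and is stable under comultiplication. The counit maps $B$ into $R$ by integrality, and the antipode preserves $B$ since it is induced by multiplication by a positive integer on $G$. Thus $B$ defines a model.

In general, a non-zero unipotent group has a non-zero homomorphism to $\Ga$, because $\Hom(U,\Ga)=\mathrm{Lie}(U^\vee)$. If $U'$ is its kernel, we apply the above to $G/U'$ and then continue with $U'$ in place of $U$. After finitely many steps we obtain a model with ring of functions
$$ \cO(\cur{Q})[\pi^{N_1}x_1,\ldots,\pi^{N_r}x_r], $$
where at each step $N_i$ may be taken as large as we like. Fix an $R$-order $\Lambda\subset\cO(U)$. Since $f$ is not constant, there is an $N$ such that $f$ does not lie in the ring $R+\pi^N\Lambda$. It now suffices to choose each $N_i$ so that $\pi^{N_i}x_i|_U\in\pi^N\Lambda$.
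\end{proof}

We next want a bound in the opposite direction. Let $Z=G_\mathrm{red}$, which need not be a subgroup, nor geometrically reduced. Let $Z_r\subset G$ be the schematic image of the addition map $Z\times_K\cdots\times_KZ\to G$, with $r$ factors. Since $0\in Z$, the $Z_r$ form an increasing sequence of closed subschemes, which is eventually constant. Schematic images commute with products over $K$, so addition maps $Z_r\times Z_r$ into $Z_{2r}$. The limit is therefore stable under addition, and hence is a subgroup.

\begin{defn} We denote this subgroup by $G^\natural$.
\end{defn}

Clearly $G^\natural(\overline{K})=G(\overline{K})$, and $H\subset G$ implies that $H^\natural\subset G^\natural$.

\begin{lem}\label{upper} There is a finitely generated $R$-submodule $\Lambda\subset\cO(G^\natural)$ which contains the ring of functions of every model of $G^\natural$ induced by a model of $G$.
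\end{lem}

\begin{proof} Choose $r$ with $Z_r=G^\natural$, so that addition gives an injection
$$ \Sigma^*:\cO(G^\natural)\to\cO(Z)^{\otimes_Kr}. $$
The ring $\cO(Z)$ is a finite product of finite extensions of $K$, so the integral closure $B$ of $R$ in it is finite and free over $R$. Hence $\Lambda=(\Sigma^*)^{-1}(B^{\otimes_Rr})$ is finitely generated. If $\cur{G}$ is a model of $G$, then iterated comultiplication maps $\cO(\cur{G})$ into $\cO(\cur{G})^{\otimes_Rr}$, and restriction to $Z$ maps $\cO(\cur{G})$ into $B$. So the image of $\cO(\cur{G})$ in $\cO(G^\natural)$ is contained in $\Lambda$.
\end{proof}

\subsection{Tight groups and the extension theorem}

\begin{defn} Let $G$ be a $p$-divisible group over $K$.
\begin{enumerate}
\item We say that $G$ has \emph{good reduction} if it is the generic fibre of a $p$-divisible group over $R$.
\item We say that $G$ is \emph{levelwise flat} if $G[p^n]$ has a model for every $n$.
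\item We say that $G$ is \emph{tight} if its only unipotent $p$-divisible subgroup is $0$, and its only $p$-divisible subgroup with connected quotient is $G$.
\end{enumerate}
\end{defn}

All three notions are stable under duality. Good reduction is invariant under isogeny, as one sees by taking the closure of the kernel. Levelwise flatness passes to $p$-divisible subgroups and quotients. It is also invariant under isogeny, since if $G\to G'$ has kernel killed by $p^c$, then $G'[p^n]$ is a subquotient of $G[p^{n+c}]$.

\begin{lem}\label{ind} Suppose that $G$ has no non-zero connected quotient. Let $D\subset G$ be the union of an increasing sequence of finite subgroups, with $D(\overline{K})=G(\overline{K})$. Then $D=G$.
\end{lem}

\begin{proof} Put $D_n=D\cap G[p^n]$. Multiplication by $p$ induces closed immersions $D_{n+2}/D_{n+1}\to D_{n+1}/D_n$, which by comparing orders are isomorphisms for all $n$ at least some $c$. The groups $D_{c+n}/D_c$ therefore form a $p$-divisible group, which $p^c$ identifies with a $p$-divisible subgroup $H\subset G$ contained in $D$. We have $H(\overline{K})=p^cG(\overline{K})=G(\overline{K})$. Hence $G/H$ is connected, and so $H=G$.
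\end{proof}

Applying this to the kernel of a homomorphism, and dualising, we see that $G$ is tight if and only if
$$ \Hom(U,G)=\Hom(G,C)=0 $$
for all unipotent $p$-divisible groups $U$ and all connected ones $C$. In particular tightness is also invariant under isogeny.

If $\cur{M}$ is a model of $G[p^n]$ and $0\leq i\leq j\leq n$, we will write $\cur{M}(i,j)$ for the induced model of $G[p^j]/G[p^i]$. We consider it as a model of $G[p^{j-i}]$ via multiplication by $p^i$.

\begin{lem}\label{extreme} Let $G$ be tight and levelwise flat, and $r\geq1$. Then for all large $m$ the following hold, as $\cur{M}$ ranges over the models of $G[p^{m+r}]$.
\begin{enumerate}
\item The models $\cur{M}(0,r)$ of $G[p^r]$ have a greatest element.
\item The models $\cur{M}(m,m+r)$ of $G[p^r]$ have a least element.
\end{enumerate}
\end{lem}

\begin{proof} By Lemma \ref{ind} the union of the $G[p^n]^\natural$ is $G$, so $G[p^r]\subset G[p^{m+r}]^\natural$ for all large $m$. By Lemma \ref{upper} the lattices $\cO(\cur{M}(0,r))$ are then all contained in one finitely generated $R$-module. They form a non-empty directed set, because any two $\cur{M}$ have an upper bound, and so there is a greatest one. The second claim is the dual of the first for $G^\vee$.
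\end{proof}

These two bounds apply at opposite ends of a truncation, which is why we now look in the middle.

\begin{prop}\label{tightgood} A tight, levelwise flat $p$-divisible group has good reduction.
\end{prop}

\begin{proof} Let $G$ be such a group. Say that a model of $G[p^r]$ has \emph{depth} $m$ if it is of the form $\cur{M}(m,m+r)$ for some model $\cur{M}$ of $G[p^{2m+r}]$, and that it is \emph{deep} if it has depth $m$ for every $m$. By transitivity of induced models, depth $m+1$ implies depth $m$, and if $\cur{N}$ has depth $m$ then so does every $\cur{N}(i,j)$.

Fix $r$. The models of depth $m$ form a non-empty directed set. Since
$$ \cur{M}(m,m+r)=\cur{M}(m,2m+r)(0,r)=\cur{M}(0,m+r)(m,m+r), $$
Lemma \ref{extreme} shows that for large $m$ this set is bounded both above and below. It therefore has a greatest element. These greatest elements decrease with $m$ and are bounded below, so they are eventually equal to some model $\cur{N}_r$. We conclude that the deep models of $G[p^r]$ are bounded below, and have a greatest element $\cur{N}_r$.

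The model $\cur{N}_{n+1}(0,n)$ is deep, so $\cur{N}_{n+1}(0,n)\leq\cur{N}_n$. For fixed $r$ the deep models $\cur{N}_n(0,r)$, $n\geq r$, therefore decrease with $n$, and are eventually equal to some deep model $\cur{H}_r$. By construction $\cur{H}_{r+1}(0,r)=\cur{H}_r$, so we have closed immersions
$$ \cur{H}_1\subset\cur{H}_2\subset\cur{H}_3\subset\cdots $$
extending the inclusions between the $G[p^r]$.

We can now conclude as in the proof of Proposition 12 of \cite{tate}. Each $\cur{Q}_i=\cur{H}_{i+1}/\cur{H}_i$ is a deep model of $G[p]$. Multiplication by $p$ induces homomorphisms $\cur{Q}_{i+1}\to\cur{Q}_i$ extending the identity, so the $\cur{Q}_i$ increase with $i$. They are bounded above by $\cur{N}_1$, so these homomorphisms are isomorphisms for all $i$ at least some $c$. Put $\cur{G}_n=\cur{H}_{c+n}/\cur{H}_c$. Multiplication by $p^n$ on $\cur{G}_{n+1}$ factors as
$$ \cur{G}_{n+1}\twoheadrightarrow\cur{Q}_{c+n}\overset{\sim}{\longrightarrow}\cur{Q}_c=\cur{G}_1\hookrightarrow\cur{G}_{n+1}, $$
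and so has kernel $\cur{G}_n$. Thus the $\cur{G}_n$ form a $p$-divisible group over $R$, whose generic fibre is $G/G[p^c]\cong G$.
\end{proof}

\begin{theo}\label{main} A $p$-divisible group $G$ over $K$ is levelwise flat if and only if there are $p$-divisible subgroups $G_1\subset G_2\subset G$ such that $G_1$ is unipotent, $G_2/G_1$ has good reduction and $G/G_2$ is connected.
\end{theo}

\begin{proof} Given such subgroups, $(G_2/G_1)[p^n]$ has a model. Hence so does $G_2[p^n]$, by Lemma \ref{absorb}(1), and hence so does $G[p^n]$, by Lemma \ref{absorb}(2).

Conversely, let $G_1\subset G$ be a unipotent $p$-divisible subgroup of maximal height, and let $G_2\supset G_1$ be of minimal height such that $G/G_2$ is connected. Since unipotent groups are stable under extensions, $G/G_1$ has no non-zero unipotent $p$-divisible subgroup, and so neither does $G_2/G_1$. Since connected groups are stable under extensions, $G_2/G_1$ has no non-zero connected quotient. Thus $G_2/G_1$ is tight. If $G$ is levelwise flat then so is $G_2/G_1$, and Proposition \ref{tightgood} applies.
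\end{proof}

\section{Good reduction of abelian varieties}\label{sec2}

To apply Theorem \ref{main} to an abelian variety $A$ we need to know how much of $A[p^\infty]$ is tight. For ordinary abelian varieties this is a question about separable torsion points, and we deal with these first.

\subsection{Ordinary abelian varieties}

We keep the assumptions on $R$ from \S\ref{sec1}.

\begin{cor}\label{ordinary} Let $A/K$ be an ordinary abelian variety such that $A(K^\sep)[p^\infty]$ is finite. Then $A$ has good reduction if and only if every $A[p^n]$ has a model.
\end{cor}

\begin{proof} A unipotent subgroup of an ordinary $p$-divisible group is \'etale, so by hypothesis $A[p^\infty]$ has no non-zero unipotent $p$-divisible subgroup. Since $A[p^\infty]$ is isogenous to its dual, it is tight. By Proposition \ref{tightgood} it is levelwise flat if and only if it has good reduction, and by \cite[2.5]{dj98} this happens if and only if $A$ has good reduction.
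\end{proof}

\begin{cor} Let $k$ be perfect, and $A$ an elliptic curve over $K=k\lser{t}$.
\begin{enumerate}
\item If $j(A)\in k$, then every $A[p^n]$ has a model.
\item If $j(A)\notin k$, then every $A[p^n]$ has a model if and only if $A$ has good reduction.
\end{enumerate}
\end{cor}

\begin{proof} Suppose that $j(A)\in k$. If $A$ is supersingular then $A[p^\infty]$ is connected. If it is ordinary, then its connected--\'etale sequence splits over $K^\sep$, where $A$ becomes constant. The splitting is unique, so it descends to $K$. In both cases Theorem \ref{main} applies.

If $j(A)\notin k$ then $A$ is ordinary. If $C\subset A$ is an \'etale subgroup of order $p^n$, then the dual of $A\to A/C$ is purely inseparable, so $A\cong(A/C)^{(p^n)}$ and $j(A)\in K^{p^n}$. Since $\bigcap_nK^{p^n}=k$ this bounds $n$, and Corollary \ref{ordinary} applies.
\end{proof}

\subsection{Abelian varieties over global function fields}

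Now let $F$ be the function field of a smooth curve over a finite field of characteristic $p$. The results of \S\ref{sec1} apply to the local ring of $F$ at any place $v$, and we will speak of good reduction or levelwise flatness at $v$. Note that tightness of a $p$-divisible group over $F$ makes no reference to $v$.

\begin{defn} An abelian variety $A/F$ is \emph{degenerate} if $A[p^\infty]$ is isogenous to the product of a unipotent and a connected $p$-divisible group.
\end{defn}

Let $A/F$ be simple, and let $E$ be the centre of $\End(A)\otimes\Q$, which is a number field. Replacing $A$ by an isogenous variety, we assume that $\cO_E$ acts on $A$, so that
$$ A[p^\infty]=\prod_{\fp\mid p}G_\fp, $$
where $\fp$ runs over the primes of $E$ above $p$. Choose a smooth affine curve $X$ with function field $F$, over which $A$ extends to an abelian scheme such that each $G_\fp$ has constant Newton polygon. We will need three known results.

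\begin{enumerate}
\item[(A)] The contravariant rational Dieudonn\'e crystal of $A$ on $X$ comes from an overconvergent $F$-isocrystal $M^\dagger$. This is semisimple, and its endomorphism algebra is opposite to $\End(A)\otimes\Q_p$. See \cite{pal}, which builds on \cite{dj98} and \cite{ked}.

\item[(B)] Let $P^\dagger$ be an overconvergent $F$-isocrystal on $X$, whose underlying convergent $F$-isocrystal $P$ has constant Newton polygon. Let $N\subset P$ be a non-zero convergent subobject, and $\overline{N}$ the smallest subobject containing $N$ which comes from a subobject of $P^\dagger$. Then $N$ and $\overline{N}$ have the same minimal slope. See \cite{tsu} and \cite[Theorem 4.1.3]{dad}.

\item[(C)] Let $B$ be an abelian variety over $k\lser{t}$, with $k$ finite. Its covariant rational Dieudonn\'e module descends to the bounded Robba ring, and hence gives a $(\varphi,\nabla)$-module $D_\cur{R}(B)$ over the Robba ring. The space of horizontal sections of $D_\cur{R}(B)$ is canonically dual to $H^1_\mathrm{rig}$ of the identity component of the special fibre of the N\'eron model of $B$. See \cite[\S2.2]{lp}.
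\end{enumerate}

\begin{prop}\label{trichotomy} Each $G_\fp$ is either unipotent, connected or tight.
\end{prop}

\begin{proof} Suppose that $G_\fp$ is not connected. We will show that it has no non-zero connected quotient. Applying the same argument to $G_\fp^\vee$, which is the corresponding factor for the dual abelian variety, then proves the proposition.

By (A), the factor $M_\fp^\dagger$ of $M^\dagger$ corresponding to $G_\fp$ is semisimple, and its endomorphism algebra is central simple over $E_\fp$. It is therefore isotypic. Since $0$ is one of its slopes, every non-zero subobject of $M^\dagger_\fp$ has minimal slope $0$. By (B), the same is then true of every non-zero convergent subobject of $M_\fp$.

On the other hand, by Lemma \ref{spread} any quotient of $G_\fp$ by a $p$-divisible subgroup extends over $X$ up to isogeny, and so defines a convergent subobject of $M_\fp$. If the quotient is connected then this subobject has only positive slopes, and it must therefore be zero.
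\end{proof}

\begin{prop}\label{onefactor} If one of the groups $G_\fp$ has good reduction at $v$, then $A$ has good reduction at $v$.
\end{prop}

\begin{proof} Write $F_v=k\lser{t}$ and $g=\dim A$. Let $\cur{A}_0^\circ$ be the identity component of the special fibre of the N\'eron model, with toric rank $\mu$ and abelian rank $\alpha$. Then $H=H^1_\mathrm{rig}(\cur{A}_0^\circ)^\vee$ has dimension $\mu+2\alpha$ over $W(k)[1/p]$.

Endomorphisms of tori and of abelian varieties have rational characteristic polynomials on their Dieudonn\'e modules. Hence $H$ is a free module over $E\otimes_\Q W(k)[1/p]$, and its $\fp$-part has dimension
$$ \frac{[E_\fp:\Q_p]}{[E:\Q]}(\mu+2\alpha). $$
For the same reason $G_\fp$ has height $2g[E_\fp:\Q_p]/[E:\Q]$.

If $G_\fp$ has good reduction, its Dieudonn\'e module comes from $W(k)\pow{t}$. Descent to the bounded Robba ring is unique, by the full faithfulness theorem \cite[Theorem 5.1]{ked}, so the $\fp$-part of $D_\cur{R}(A)$ also comes from $W(k)\pow{t}$. By Dwork's trick it then has a basis of horizontal sections. Now (C) gives $\mu+2\alpha=2g$, and since $\mu+\alpha\leq g$ we get $\alpha=g$.
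\end{proof}

\begin{theo}\label{global} Let $A$ be any abelian variety over $F$, and $v$ a place of $F$. Then $A[p^\infty]$ is levelwise flat at $v$ if and only if every non-degenerate simple isogeny factor of $A$ has good reduction at $v$.
\end{theo}

\begin{proof} Levelwise flatness is invariant under isogeny, and holds for a product if and only if it holds for each factor, so we may assume that $A$ is simple. If $A$ is degenerate, then $A[p^\infty]$ is levelwise flat by Theorem \ref{main}. If not, then some $G_\fp$ is neither unipotent nor connected, and so is tight by Proposition \ref{trichotomy}. If $A[p^\infty]$ is levelwise flat at $v$, this factor has good reduction by Proposition \ref{tightgood}, and hence so does $A$ by Proposition \ref{onefactor}. The converse is clear.
\end{proof}

Let us call an abelian variety over $F$ isotrivial if over $\overline{F}$ it is isogenous to one defined over a finite field.

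\begin{cor}\label{globalcor} Suppose that either $A/F$ is ordinary with no non-zero isotrivial isogeny factor, or that $\End(A)=\Z$ and $A$ has positive $p$-rank. Then $A$ has good reduction at $v$ if and only if every $A[p^n]$ has a model at $v$.
\end{cor}

\begin{proof} In the second case $E=\Q$. The group $A[p^\infty]$ is not connected, and being isogenous to its dual it is not unipotent. It is therefore tight by Proposition \ref{trichotomy}, and so $A$ is non-degenerate.

In the first case we must show that a degenerate ordinary abelian variety $B$ is isotrivial. After an isogeny, $B[p^\infty]$ is the product of an \'etale and a multiplicative group. Let $w$ be a place of good ordinary reduction, with completed local ring $k\pow{t}$. Homomorphisms between $p$-divisible groups over $k\pow{t}$ extend from the generic fibre \cite[Corollary 1.2]{dj98}, so this splitting extends over $k\pow{t}$. Since \'etale and multiplicative groups deform uniquely, the $p$-divisible group of $B$ over $k\pow{t}$ is the constant deformation of its special fibre. By the Serre--Tate theorem the same is true of $B$, which is therefore isotrivial.
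\end{proof}

\begin{rem} Corollary \ref{globalcor} does not follow from Corollary \ref{ordinary}, even for ordinary $A$. Helm \cite{helm} has constructed an ordinary abelian variety without isotrivial factors which has infinitely many separable $p$-power torsion points.
\end{rem}

\section{Criteria at a single level}\label{sec3}

In this section $k$ will be a perfect field, $R=k\pow{t}$ and $K=k\lser{t}$. We let $S=W(k)\pow{t}$, and let $\sigma$ be the lift of Frobenius to $S$ with $\sigma(t)=t^p$. This is finite and flat of degree $p$.

\subsection{Boundedness of models}

We recall what we need from crystalline Dieudonn\'e theory \cite{bbm}. There is an exact contravariant functor $\D$ which takes a finite flat commutative group scheme $\cur{H}$ of $p$-power order over $R$ to a finitely generated $S$-module $\D(\cur{H})$. This module is killed by a power of $p$, and is equipped with a connection $\nabla$ and horizontal maps
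$$ F:\sigma^*\D(\cur{H})\to\D(\cur{H}),\qquad V:\D(\cur{H})\to\sigma^*\D(\cur{H}) $$
whose composites are both multiplication by $p$. It has projective dimension at most one, and hence no $t$-torsion, and $\D(\cur{H})[1/t]$ depends only on $\cur{H}_K$. Thus if $\cur{H}'\leq\cur{H}$ are two models of the same group, then $\D(\cur{H}')\subset\D(\cur{H})$ is a submodule of finite colength. For a $p$-divisible group $\cur{G}$ and $n\geq1$ we have $\D(\cur{G}[p^n])/p=\D(\cur{G}[p])$. Finally, since $R$ is normal and has a $p$-basis, $\D$ is fully faithful \cite[\S4.1]{bm}.

The following plays the same part for us as the estimates on torsion Breuil--Kisin modules in \cite{liu,vz}.

\begin{lem}\label{length} Let $\cur{G}$ be a $p$-divisible group over $R$, and $\cur{J}\leq\cur{G}[p^n]$ a model of $\cur{G}_K[p^n]$. Suppose that the image of $\D(\cur{J})$ in $\D(\cur{G}[p])$ has colength at most $e$, and let $s\geq1$ satisfy $p^{s-1}(p-1)>e$. Then multiplication by $p^s$ extends to a homomorphism $\cur{J}\to\cur{G}[p^n]$.
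\end{lem}

\begin{proof} The module $N=\D(\cur{G}[p^n])/\D(\cur{J})$ has finite length, inherits $F$ and $V$, and satisfies $\len(N/pN)\leq e$. The submodule $\sigma^*(pN)=p\,\sigma^*N$ is the image of $VF$, which factors through $N$. Since $\sigma^*$ multiplies lengths by $p$, this gives
$$ p\cdot\len(pN)\leq\len(N). $$
It follows that $\len(N)\leq e+\len(N)/p$, that is $\len(N)\leq pe/(p-1)$. Each $p^jN$ is stable under $F$ and $V$, so the same argument applies to it, and we get
$$ \len(p^sN)\leq p^{-s}\frac{pe}{p-1}<1. $$
Hence $p^s$ maps $\D(\cur{G}[p^n])$ into $\D(\cur{J})$, and we conclude by full faithfulness.
\end{proof}

\begin{defn} Let $\cur{G}$ be a $p$-divisible group over $R$. We say that $s$ is a \emph{bound} for $\cur{G}$ if, for every $n$ and every model $\cur{H}$ of $\cur{G}_K[p^n]$, multiplication by $p^s$ extends to homomorphisms $\cur{H}\to\cur{G}[p^n]$ and $\cur{G}[p^n]\to\cur{H}$.
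\end{defn}

\begin{theo}\label{bounded} A $p$-divisible group $\cur{G}$ over $R$ has a bound if and only if $G=\cur{G}_K$ is tight.
\end{theo}

\begin{proof} Suppose that $G$ is tight. By Lemma \ref{extreme}(2) there is an $m$ such that the models $\cur{M}(m,m+1)$ of $G[p]$ have a least element $\cur{L}$. One of these models is $\cur{G}[p]$. Let $e$ be the colength of $\D(\cur{L})$ in $\D(\cur{G}[p])$, and choose $s$ as in Lemma \ref{length}.

Let $\cur{H}$ be a model of $G[p^n]$. We claim that $p^{m+s}$ extends to a map $\cur{H}\to\cur{G}[p^n]$. This is trivial if $n\leq m$. Otherwise let $\cur{J}$ be the greatest lower bound of $\cur{H}$ and $\cur{G}[p^n]$, so that $\cur{J}(m,n)\leq\cur{G}[p^{n-m}]$. By exactness, the image of $\D(\cur{J}(m,n))$ in $\D(\cur{G}[p])$ is $\D(\cur{J}(m,m+1))$, which contains $\D(\cur{L})$. Lemma \ref{length} therefore provides the third arrow in
$$ \cur{H}\to\cur{J}\to\cur{J}(m,n)\to\cur{G}[p^{n-m}]\hookrightarrow\cur{G}[p^n], $$
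and the composite extends $p^{m+s}$. Homomorphisms in the other direction are obtained by applying this to $\cur{G}^\vee$ and dualising.

Now suppose that $G$ is not tight. By duality we may assume that it has a non-zero unipotent $p$-divisible subgroup $U$. Given $s$, choose $n>s$, so that $p^s:U[p^n]\to G[p^n]$ is non-zero. Some function on $\cur{G}[p^n]$ then pulls back along this map to a non-constant function $f$ on $U[p^n]$. By Lemma \ref{absorb}(1) there is a model $\cur{H}$ of $G[p^n]$ such that $f$ is not a function on the closure of $U[p^n]$ in $\cur{H}$. Thus $p^s$ does not extend to $\cur{H}\to\cur{G}[p^n]$.
\end{proof}

\subsection{The Kodaira--Spencer map and Katz's question}

We now make the bound explicit. Let $\cur{A}$ be an abelian scheme over $R$, and put
$$ M=\D(\cur{A}[p])=H^1_\mathrm{dR}(\cur{A}/R). $$
Then $\nabla$ is the Gauss--Manin connection relative to $k$, and the image of $V$ is $\sigma^*\omega$, where $\omega\subset M$ is the Hodge submodule. The operator $\nabla_{d/dt}$ induces the $R$-linear Kodaira--Spencer map $\theta:\omega\to M/\omega$.

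\begin{defn} Define
$$ h(\cur{A})=\len\frac{M}{\omega+\ker V},\qquad\kappa(\cur{A})=\len(\mathrm{coker}\,\theta),\qquad e(\cur{A})=\kappa(\cur{A})+\frac{2h(\cur{A})}{p-1}. $$
\end{defn}

Thus $h$ is the valuation of the Hasse invariant $\det(V:\omega\to\sigma^*\omega)$, and $\kappa$ is that of $\det\theta$. Hence $e(\cur{A})$ is finite exactly when $\cur{A}_K$ is ordinary and $\theta$ is generically bijective.

Both $\omega$ and $\ker V$ are direct summands of $M$ of rank $\dim\cur{A}_K$. Passing to the dual abelian scheme replaces them by their annihilators in the dual of $M$, and replaces $\theta$ by its transpose up to sign. It therefore leaves $h$ and $\kappa$ unchanged.

\begin{prop}\label{explicit} If $s\geq1$ satisfies $p^{s-1}(p-1)>e(\cur{A})$, then $s$ is a bound for $\cur{A}[p^\infty]$.
\end{prop}

\begin{proof} We first show that any submodule $M'\subset M$ of finite colength which is stable under $V$ and $\nabla$ has colength at most $e(\cur{A})$. Put $\omega'=M'\cap\omega$ and $a=\len(\omega/\omega')$. Since $\sigma$ is flat we have $V(M')\subset\sigma^*\omega'$, so $V$ induces a surjection
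$$ \frac{M}{\omega'+\ker V}\twoheadrightarrow\sigma^*(\omega/\omega'). $$
Comparing lengths gives $pa\leq a+h$, that is $a\leq h/(p-1)$. Next, the image of $M'$ in $M/\omega$ contains $\theta(\omega')$, and so has colength at most $\kappa+a$. Hence
$$ \len(M/M')\leq\kappa+2a\leq e(\cur{A}). $$

Now let $\cur{H}$ be a model of $\cur{A}_K[p^n]$, and $\cur{J}$ its greatest lower bound with $\cur{A}[p^n]$. Taking $M'$ to be the image of $\D(\cur{J})$, Lemma \ref{length} shows that $p^s$ extends to $\cur{H}\to\cur{J}\to\cur{A}[p^n]$. The other direction follows by applying this to the dual abelian scheme.
\end{proof}

As in \cite{bon}, a bound leads to a criterion for good reduction. Note that the ring of integers in a finite extension of $K$ is again a power series ring over a perfect field, so the above applies to it.

\begin{theo}\label{katz} Let $A/K$ be an abelian variety, and $L/K$ a finite Galois extension such that $A_L$ extends to an abelian scheme $\cur{A}$ over $\cO_L$ with $e(\cur{A})<\infty$. Let $s\geq1$ and $n$ satisfy
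$$ p^{s-1}(p-1)>e(\cur{A}),\qquad p^{n-2s}\geq3. $$
Then $A$ has good reduction if and only if $A[p^n]$ has a model over $R$.
\end{theo}

\begin{proof} Only one direction needs proof. Let $\cur{H}$ be a model of $A[p^n]$ over $R$. By Proposition \ref{explicit}, multiplication by $p^s$ extends to homomorphisms
$$ \cur{A}[p^n]\overset{\alpha}{\longrightarrow}\cur{H}\otimes_R\cO_L\overset{\beta}{\longrightarrow}\cur{A}[p^n]. $$
The group $\mathrm{Gal}(L/K)$ acts semilinearly on $\cur{A}$ and on $\cur{H}\otimes_R\cO_L$. The maps $\alpha,\beta$ are equivariant and satisfy $\beta\alpha=p^{2s}$, since this can be checked on generic fibres.

An element $\tau$ of the inertia group acts on the special fibre $\cur{A}_0$ by an automorphism of finite order, and acts trivially on the special fibre of $\cur{H}\otimes_R\cO_L$. On special fibres we therefore have $(\tau-1)\beta=0$. Hence $(\tau-1)p^{2s}$ kills $\cur{A}_0[p^n]$, and so
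$$ \tau\in1+p^{n-2s}\End(\cur{A}_0). $$
Since $p^{n-2s}\geq3$, Minkowski's lemma applied to the lattice $\End(\cur{A}_0)$ gives $\tau=1$. Thus inertia acts trivially on $T_\ell(A)\cong T_\ell(\cur{A}_0)$ for $\ell\neq p$, and $A$ has good reduction by the N\'eron--Ogg--Shafarevich criterion \cite{st}.
\end{proof}

Finally, we show that the hypothesis on $e(\cur{A})$ cannot be dropped, even if the model is required to be a truncated Barsotti--Tate group.

\begin{theo}\label{counter} Let $p$ be odd and $k$ algebraically closed. Let $\chi$ be the non-trivial quadratic character of $\mathrm{Gal}(K^\sep/K)$, and let $A/K$ be the twist by $\chi$ of an ordinary elliptic curve defined over $k$. Then $A$ has additive, potentially good reduction. However, for every $n$ there is an elliptic curve $\cur{E}_n$ over $R$ with $\cur{E}_n[p^n]_K\cong A[p^n]$.
\end{theo}

\begin{proof} The first claim holds because $\chi$ is ramified. By construction we have
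$$ A[p^n]\cong(\Z/p^n\Z)(\chi)\times\mu_{p^n}(\chi). $$
Let $\cur{E}$ be the universal deformation over $k\pow{u}$ of a supersingular elliptic curve. Its generic fibre is ordinary, and by a theorem of Igusa \cite[Theorem 4.3]{katz} the character
$$ \rho:\mathrm{Gal}(k\lser{u}^\sep/k\lser{u})\to\Z_p^\times $$
of its \'etale Tate module is surjective. Let $K_n$ be the fixed field of $\rho^{-1}(\pm1+p^n\Z_p)$. This is a finite extension of $k\lser{u}$, so we may choose a $k$-isomorphism of its ring of integers with $R$. The reduction of $\rho$ modulo $p^n$ then restricts to a non-trivial quadratic character of $\mathrm{Gal}(K^\sep/K)$, which must be $\chi$.

Put $\cur{E}_n=(\cur{E}\otimes_{k\pow{u}}R)^{(p^n)}$. Over $K$, the kernel of the $n$-fold Verschiebung $\cur{E}_{n,K}\to\cur{E}_K$ is isomorphic, via Frobenius, to the \'etale quotient of $\cur{E}_K[p^n]$, that is to $(\Z/p^n\Z)(\chi)$. It splits the connected--\'etale sequence of $\cur{E}_n[p^n]_K$, and by the Weil pairing the connected part is its Cartier dual $\mu_{p^n}(\chi)$. Hence $\cur{E}_n[p^n]_K\cong A[p^n]$.
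\end{proof}

\begin{rem} Excluding isotrivial curves does not restore a uniform level. Let $\cur{E}'$ be an elliptic curve over $R$ with ordinary special fibre and non-constant $j$-invariant. Then the twist of $(\cur{E}'_K)^{(p^n)}$ by $\chi$ has additive reduction and non-constant $j$-invariant, and its $p^n$-torsion is isomorphic to that of the curve $A$ above.
\end{rem}

\appendix

\section{Spreading out $p$-divisible subgroups}

In this appendix we prove the lemma used in Proposition \ref{trichotomy} to pass from the generic point to a curve. It is a straightforward consequence of the theory of completely slope divisible groups of Zink and Oort--Zink \cite{oz}.

\begin{lem}\label{spread} Let $X$ be a smooth connected curve over a perfect field of characteristic $p$, with function field $F$. Let $\cur{G}$ be a $p$-divisible group over $X$ with constant Newton polygon. Then $\cur{G}$ is isogenous to a $p$-divisible group $\cur{G}'$ such that every $p$-divisible subgroup of $\cur{G}'_F$ extends to a $p$-divisible subgroup of $\cur{G}'$.
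\end{lem}

\begin{proof} By \cite[Theorem 2.1]{oz} we may take $\cur{G}'$ to be completely slope divisible. By \cite[Proposition 1.3]{oz}, its pullback to the perfection $X^\perf$ is then a direct sum of isoclinic groups $\cur{G}_i$ of distinct slopes, and there are integers $s\geq1$ and $t_i\geq0$ such that each
$$ \Phi_i=p^{-t_i}\mathrm{Fr}^s:\cur{G}_i\to\cur{G}_i^{(p^s)} $$
is an isomorphism. Put $\Phi=\bigoplus_i\Phi_i$.

Let $H\subset\cur{G}'_F$ be a $p$-divisible subgroup. Over $F^\perf$ it is isogenous to a sum of isoclinic groups. Comparing heights, it is therefore equal to a direct sum of $p$-divisible subgroups $H_i$ of the generic fibres of the $\cur{G}_i$. The map $H_i\to\cur{G}_i^{(p^s)}/H_i^{(p^s)}$ induced by $\Phi_i$ is killed by $p^{t_i}$, and so is zero. Hence $\Phi$ identifies $H$ with $H^{(p^s)}$ over $F^\perf$.

Let $\cur{H}_n$ be the closure of $H[p^n]$ in $\cur{G}'[p^n]$, which is finite and flat over $X$. It suffices to show that the homomorphisms
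$$ p:\cur{H}_{n+2}/\cur{H}_{n+1}\to\cur{H}_{n+1}/\cur{H}_n,\qquad n\geq0, $$
are isomorphisms. Each is an isomorphism generically, so its determinant on rings of functions defines an effective divisor $Z$ on $X$. Schematic closure commutes with flat base change, so over $X^\perf$ the map $\Phi$ identifies each of these homomorphisms with its own pullback by the $p^s$-power Frobenius. Therefore $Z=p^sZ$, and so $Z=0$.
\end{proof}

\end{document}
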